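\documentclass[10pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[itemize,1]{wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}
\newtheorem*{gencontext}{General context}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LT}{LT}
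\newcommand{\R}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\uX}{\underline{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The periodic syzygy theorem for coherent Bézout rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\R$ be a coherent Bézout ring. We prove that every finitely presented $\R[X_1,\dots,X_n]$-module has a resolution by finite free modules whose matrices repeat with period two from step $n+1$, and from step $n$ if the regular elements of $\R$ are invertible. This step is optimal for each $\R$. Nothing is assumed about Krull dimension or leading terms, and a resolution periodic from step $n+1$ is given by universal formulas that involve no divisibility test. We also determine the coherent arithmetical rings for which periodic projective resolutions always exist.
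\end{abstract}

\noindent MSC 2020: 13D02, 13F05, 13F30, 13C10, 13P20.

\smallskip\noindent Keywords: syzygy theorem, periodic resolution, Bézout ring, valuation ring, arithmetical ring, coherent ring, Eisenbud operator.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Our starting point is the syzygy theorem of Gamanda, Lombardi, Neuwirth, and Yengui \cite{GLNY}. It concerns a finitely presented module $M=\R[X_1,\dots,X_n]^m/U$, where $\R$ is a coherent Bézout ring with a divisibility test, and it requires the module $\LT(U)$ of leading terms to be finitely generated. If $\R$ is a domain, it gives a free resolution of length $\le n+1$. If $\R$ is a valuation ring or is zero-dimensional, it gives a free resolution in which the \emph{leading terms} of the kernels eventually repeat with period two \cite[Theorems 5.8, 6.2, 6.4]{GLNY}. The method has since been carried over to principal ideal rings \cite{Jab} and to strongly discrete coherent rings \cite{LNY}, always by means of finite Gröbner bases. These need not exist, even over a valuation domain of dimension two.

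The main result of this paper, Theorem~\ref{main}, is that over \emph{every} coherent Bézout ring, \emph{every} finitely presented $M$ has a resolution by finite free modules
\[
\cdots\xrightarrow{A}F\xrightarrow{B}F\xrightarrow{A}F\longrightarrow F_{\ell-1}\longrightarrow\cdots\longrightarrow F_0\longrightarrow M\longrightarrow0
\]
in which the matrices themselves repeat. Here $\ell=n$ if the regular elements of $\R$ are invertible, $\ell=n+1$ otherwise, and this value is optimal for each $\R$. For $\ell=n+1$, the matrices are given by formulas that depend only on $n$ and on the size and degree of the presentation, and that involve no test (Theorem~\ref{universal}). Theorem~\ref{arith} tells exactly which coherent arithmetical rings have the same periodicity with projective modules; not all of them do.

Some cases of the existence statement are known. For a domain, a finite free resolution exists by the coherence of polynomial rings over Prüfer domains (see \cite{Glaz}) and the Lequain--Simis theorem \cite{LS}. For $\ZZ/N\ZZ$, or the quotient of a valuation domain by a principal ideal, periodicity comes from Eisenbud's matrix factorisations \cite{Eis}. Bennis and Couchot \cite{BC} treat the case $n=\ell=0$, with projective modules. In general there is no ambient ring in which to factorise matrices, even locally: a valuation ring need not be a quotient of a valuation domain \cite{FS}. We obtain such an ambient ring locally after a flat extension (Section~\ref{s2}), glue the resulting Eisenbud operators (Section~\ref{s4}), and normalise them so as to get free modules (Section~\ref{s5}). Unlike \cite{GLNY}, we use classical logic; the algorithmic statements are deduced at the end, without complexity estimates.

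\section{Resolutions over a coherent ring}\label{s1}

\begin{gencontext}
Rings are commutative and unital, $\R$ is a nonzero ring, $n\ge0$, and $\bS=\R[\uX]=\R[X_1,\dots,X_n]$. The maximal ideal of a local ring $\D$ is $\fm_\D$.
\end{gencontext}

\begin{definition}\leavevmode
\begin{itemize}
\item Two elements are \emph{comparable} if one divides the other, and \emph{associated} if they differ by a unit factor. A \emph{valuation ring} is a nonzero ring, possibly with zerodivisors, in which any two elements are comparable.
\item $\R$ is \emph{arithmetical} if its localisations at primes are valuation rings. This holds for \emph{Bézout} rings, whose finitely generated ideals are principal.
\item $\R$ is \emph{coherent} if every matrix over $\R$ has a finitely generated kernel. For a Bézout ring this means that each $\Ann(a)$ is principal.
\item A pair $(r,s)$ is \emph{exact} if $\Ann(r)=\gen s$ and $\Ann(s)=\gen r$.
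\item A resolution with maps $\varphi_i\colon F_i\to F_{i-1}$ is \emph{periodic from step $\ell$} if $F_{i+2}=F_i$ for $i\ge\ell$ and $\varphi_{i+2}=\varphi_i$ for $i>\ell$.
\item We put $\ell(\R)=n$ if $\Ann(\Ann(I))=I$ for every finitely generated ideal $I$, and $\ell(\R)=n+1$ otherwise.
\end{itemize}
\end{definition}

\begin{lemma}\label{ell}
For a coherent Bézout ring $\R$, one has $\ell(\R)=n$ iff every regular element is invertible.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, let $r\in\R$, $\Ann(r)=\gen s$, $\Ann(s)=\gen{r'}$, and $r=r't$. If $ut=us=0$, then $u=r'v$ with $rv=0$, so $v\in\gen s$ and $u=0$. A generator of $\gen{t,s}$ is therefore regular, hence invertible, and $r'\in\gen{r't,r's}=\gen r$.
\end{proof}

We shall use the following standard facts. We write $\D^*$ for the ultrapower of a ring $\D$ with respect to a fixed nonprincipal ultrafilter on $\NN$.
\begin{enumerate}[label=(F\arabic*)]
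\item\label{Fflat} An algebra $\D$ over a Bézout ring $\R$ is flat iff $\Ann_\D(a)=\Ann_\R(a)\D$ for all $a\in\R$.
\item\label{Fultra} A finite system of polynomial equations over $\D$ that is solvable in $\D^*$ is solvable in $\D$. If $\B_0\subseteq\B$ are countable rings, a homomorphism $\B_0\to\D^*$ that extends to each finitely generated $\B_0$-subalgebra of $\B$ extends to $\B$. If $\D$ is coherent, then $\D^*$ is flat over $\D$. (These follow from \L o\'s's theorem and $\aleph_1$-saturation \cite{CK}.)
\item\label{Fdim} If $\V$ is a valuation domain, then $\V[\uX]$ has weak dimension $\le n+1$, and $n$ if $\V$ is a field \cite{Glaz}.
\item\label{Fproj} If $\R$ is arithmetical, finitely generated projective $\bS$-modules are extended from $\R$. Indeed, they are free if $\R$ is a valuation domain \cite{LS}, hence also if $\R$ is a valuation ring (reduce modulo the nilradical), and Quillen patching \cite{Qu} applies.
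\end{enumerate}

\begin{remark}[Reduction to countable rings]\label{countable}
A finite subset of a coherent arithmetical ring $\R$ lies in a countable elementary subring $\R_0$. For a matrix over $\R_0$, elementarity provides finitely many vectors over $\R_0$ that generate its kernel both over $\R_0$ and over $\R$. So $\R_0$ is coherent and $\R$ is flat over it. Moreover $\R_0$ is arithmetical, it is Bézout if $\R$ is, and $\ell(\R_0)=\ell(\R)$, because these conditions are expressed by first-order sentences.
\end{remark}

\section{Lifting a valuation ring to a valuation domain}\label{s2}

An \emph{extension} of a valuation ring is a flat local homomorphism to another valuation ring; it is injective. The goal of this section is Theorem~\ref{lift}; see \cite{Kelly} for cases in which no extension is needed. The passage to smaller and smaller discs used below is a classical idea in the theory of valued fields \cite{Kap}, \cite[Chapter~6]{GR}.

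\subsection{Adjoining roots}

A valuation ring $\D$ is \emph{$e$-split} ($e\ge1$) if its residue field is infinite and every monic polynomial of degree $\le e$ is a product of monic linear factors. It is \emph{split} if this holds for all $e$.

Let $\D$ be $e$-split and let $h\in\D[Y]$ of degree $\le e$ have a unit coefficient. Choose $u$ with $h(u)$ a unit. Factoring $Y^eh(u+1/Y)/h(u)$ gives $h(u+Y)=h(u)\prod_{i=1}^e(1-a_iY)$. Hence every polynomial of degree $\le e$ is a product of $e$ polynomials of degree $\le1$, and it has a root if it has a unit coefficient in positive degree. In particular every element has a $j$th root for $1\le j\le e$.

\begin{lemma}\label{compare}
Let $\D$ be $e$-split, $\D\to\B$ a local homomorphism of local rings, and $y\in\B$. If $y-a$ is comparable with $b$ for all $a,b\in\D$, then any two polynomials of degree $\le e$ in $y$ over $\D$ are comparable in $\B$.
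\end{lemma}

\begin{proof}
An element $\alpha y+\beta$ with $\alpha,\beta\in\D$ has the form $\alpha(y-a)$ or is associated to $\beta$. Suppose that some $z=y-a$ is not associated to a constant; otherwise there is nothing to prove. For $\delta\in\D$ we have $z\in\delta\fm_\B$ or $\delta\in z\fm_\B$, so $z-\delta$ is associated to $\delta$ or to $z$. Thus the two polynomials are associated to $cz^j$ and $c'z^{j'}$ with $c,c'\in\D$ and, say, $0\le j'\le j\le e$. They are comparable if $j=j'$ or $c'\mid c$. Otherwise write $c'=cb^{j-j'}$ and compare $z$ with $b$.
\end{proof}

\begin{lemma}\label{root}
Let $d\ge2$ and let $\D$ be countable and $(d-1)$-split. Every monic $f\in\D[Y]$ of degree $d$ has a root in a countable extension of $\D$.
\end{lemma}

\begin{proof}
Suppose that $f$ has no root in $\D$. Call \emph{stage} a pair $(\B,y)$, where $\B$ is a localisation of $\D[Y]/\gen g$ at a maximal ideal, $g$ is monic of degree $d$, $y$ is the class of $Y$, and $f$ has a root in $\B$. Taking $g=f$ gives a stage. Each $\B$ is flat and local over $\D$, and each of its elements is associated to a polynomial of degree $<d$ in $y$.

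\emph{Claim.} Given a stage $(\B,y)$ and $a,b\in\D$, there are a stage $(\B',y')$ and a local $\D$-homomorphism $\B\to\B'$, sending $y$ to $a+ty'$ or to $a+t/y'$ with $t\in\D$, such that $y-a$ and $b$ become comparable.

We may assume that $a=0$ and $y\in\fm_\B$. Write $g=\sum g_iY^i$. Then $g_0\in\fm_\D$, and $\B$ is the localisation at $\gen{\fm_\D,Y}$. Also $g_0\ne0$, since otherwise $y\mapsto0$ would give a root of $f$ in $\D$. For each $i$ with $0<i<d$ and $g_i\notin\gen{g_0}$, choose $t_i$ with $g_0=g_it_i^i$. Among $1$ and these $t_i$, let $\tau$ be divisible by all the others. Then $g_i\tau^i\in\gen{g_0}$ for $0<i<d$.

\emph{Case 1: $\tau^d\in\gen{g_0}$.} Then $\tau=t_i\in\fm_\D$ for some $i$. Write $g_j\tau^j=g_0h_j$ for $0\le j\le d$, with $h_0=h_i=1$. The monic polynomial $h=\sum h_jY^{d-j}$ does not reduce to $Y^d$, so some maximal ideal of $\D[Y]/\gen h$ avoids $Y$. Localise there and send $y$ to $\tau/y'$, which is a root of $g$ in $\fm_{\B'}$. Then $y$ becomes associated to $\tau$, hence comparable with $b$.

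\emph{Case 2: $\tau^d\notin\gen{g_0}$,} so that $\tau^d\mid g_0$. Consider any factorisation $g_0=t^du$. We have $g_it^i\in\gen{t^d}$ for $0<i<d$. This is clear if $\tau\mid t$. If $t\mid\tau$, then $g_i\tau^i\in\gen{\tau^d}$ and $\tau^d\ne0$ force $g_i\in\gen{\tau^{d-i}}\subseteq\gen{t^{d-i}}$. So $g(tY)=t^dh(Y)$ with $h$ monic of degree $d$ and $h(0)=u$. As $t$ or $u$ lies in $\fm_\D$, some maximal ideal of $\D[Y]/\gen h$ contains $tY$. Localise there and send $y$ to $ty'$. Then $t\mid y\mid tu$ in $\B'$, and it suffices to arrange $b=t$ or $tu\mid b$. If $b^d\mid g_0$, take $t=b$. If $g_0\mid b$, take $t=1$. Otherwise write $g_0=bt^{d-1}$; then $b\nmid t$, so $b=tu$ and $g_0=t^du$ for some $u$. This proves the claim.

Along a sequence of such maps $\B_0\to\B_1\to\cdots$, each $y_k-a$ is associated in $\B_l$ ($l\ge k$) to a polynomial of degree $\le1$ in $y_l$, hence to a constant or to some $\alpha(y_l-a')$. One more application of the claim makes it comparable with a given $b$: either $b\mid\alpha$, or $b=\alpha b'$ and we compare $y_l-a'$ with $b'$. We can thus treat the countably many triples $(k,a,b)$ one after the other. The direct limit is countable, flat and local over $\D$, and it is a valuation ring by Lemma~\ref{compare}.
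\end{proof}

\begin{corollary}\label{split}
A countable valuation ring $\D$ has a countable split extension.
\end{corollary}

\begin{proof}
The localisation of $\D[T]$ at $\fm_\D[T]$ is a $1$-split extension. Suppose that countable $(d-1)$-split extensions always exist. Alternate them with Lemma~\ref{root}, so that each monic polynomial of degree $d$ eventually gets a root. The union is $d$-split. Finally take the union over $d$.
\end{proof}

\subsection{Extending a homomorphism}

In the next two lemmas, $\Omega=\D^*$ is the ultrapower of a split valuation ring, and so is itself a split valuation ring. We are given a countable valuation domain $\V$ with fraction field $\K$ and a homomorphism $\varphi\colon\V\to\Omega$.

\begin{lemma}\label{algebraic}
The map $\varphi$ extends to a valuation ring of the algebraic closure of $\K$.
\end{lemma}

\begin{proof}
Extend the valuation $v$ to the algebraic closure. By Zorn's lemma we may assume that $\varphi$ does not extend to the ring of $v$ in any larger algebraic extension. Suppose that $\K$ is not algebraically closed, and choose $\theta$ of minimal degree $d>1$, with $v(\theta)\ge0$. Polynomials of degree $<d$ split over $\K$.

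The rings $\V[\eta]$, where $\eta=(\theta-a)/b$, $a\in\K$, $b\in\K^\times$, and $v(\eta)\ge0$, form a chain that increases with $v(b)$. Each of them is isomorphic to $\V[Y]/\gen g$ for a polynomial $g$ with a unit coefficient. As $g(\eta)=0$, there is such a coefficient in positive degree, so $\varphi$ extends to $\V[\eta]$. By \ref{Fultra}, we get a contradiction once we show that the union of the chain is the valuation ring of $\K(\theta)$.

Let $h=c\prod_i(X-a_i)\in\K[X]$ be nonconstant of degree $<d$, with $v(h(\theta))\ge0$. Choose $a$ among the $a_i$ so that $\delta=v(\theta-a)$ is maximal. Let $I=\{\,i\;;\,v(a_i-a)<\delta\,\}$, let $j\ge1$ be the number of the other indices, and put $c'=c\prod_{i\in I}(a_i-a)$. Then $v(h(\theta))=v(c')+j\delta$. Among the $a_i-a$ ($i\in I$) and a $j$th root of $1/c'$ in $\K$, let $b$ have the largest value. Then $v(b)\le\delta$. With $\eta=(\theta-a)/b$, we have $\theta-a_i\in(a_i-a)\V[\eta]$ for $i\in I$ and $\theta-a_i\in b\V[\eta]$ otherwise. Hence $h(\theta)\in c'b^j\V[\eta]\subseteq\V[\eta]$.
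\end{proof}

\begin{lemma}\label{transcendental}
Suppose that $\K$ is algebraically closed and $\varphi$ is local, and let $x\in\Omega\setminus\varphi(\V)$. Then $\varphi$ extends to a valuation ring of $\K(X)$ containing $X$, with $X\mapsto x$.
\end{lemma}

\begin{proof}
For $a,b\in\V$, $b\neq0$, let $\xi_{a,b}$ be $(X-a)/b$ if $\varphi(b)\mid x-\varphi(a)$, and $b/(X-a)$ otherwise. It suffices to extend $\V[X]\to\Omega$ to the ring generated over $\V[X]$ by all the $\xi_{a,b}$. Indeed, by Lemma~\ref{compare}, its localisation at the preimage of $\fm_\Omega$ is then a valuation ring of $\K(X)$. By \ref{Fultra} we need only consider finitely many pairs $(a_i,b_i)$.

Choose $a$ among the $a_i$ so that $y=x-\varphi(a)$ is divisible by every $x-\varphi(a_i)$, and put $Y=X-a$. Let $\Sigma$ consist of $1$, the $b_i$, and the nonzero $a_i-a$. Call $e\in\Sigma$ \emph{small} if $\varphi(e)\mid y$, and \emph{large} otherwise. Let $b$ be a small element divisible by all small ones, and $b'$ a large element dividing all large ones. Then $b\mid b'$, and we can write $y=\varphi(b)u$ and $\varphi(b'/b)=uu'$ with $u'\in\fm_\Omega$. Since
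\[
\V[Y/b,\,b'/Y]\simeq\V[U,U']/\gen{UU'-b'/b},
\]
the map $\varphi$ extends to this ring by $U\mapsto u$, $U'\mapsto u'$. (If no element is large, use $\V[Y/b]$.) Let $\B$ be its localisation at the preimage of $\fm_\Omega$. In $\B$, small elements divide $Y$ and large elements lie in $Y\fm_\B$.

Write $X-a_i=Y-e$. If $e$ is zero or large, then $X-a_i$ is associated to $Y$. If $e$ is small, then $X-a_i$ is associated to $e$: otherwise $Y/e-1\in\fm_\B$, so the divisor $x-\varphi(a_i)$ of $y$ would lie in $y\fm_\Omega$, whereas $y\ne0$. In all cases $X-a_i$ is comparable with $b_i$ in $\B$. If $b_i\mid X-a_i$, then $\varphi(b_i)\mid x-\varphi(a_i)$. If $b_i\in(X-a_i)\fm_\B$, then $\varphi(b_i)\nmid x-\varphi(a_i)$, because $x\ne\varphi(a_i)$. So $\xi_{a_i,b_i}\in\B$.
\end{proof}

\begin{theorem}[Flat lifting of a coherent valuation ring]\label{lift}
A countable coherent valuation ring $\R$ has an extension $\V/\gen\omega$, where $\V$ is a valuation domain. If $(r,s)$ is an exact pair in $\fm_\R$, then $\omega\ne0$ and $\gen\omega=\gen{\tilde r\tilde s}$ for all lifts $\tilde r,\tilde s\in\V$.
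\end{theorem}

\begin{proof}
If $\R$ is a domain, there is no such pair and we take $\V=\R$, $\omega=0$. Otherwise there is one: take $\gen s=\Ann(x)$ and $\gen r=\Ann(s)$ for a nonzero zerodivisor $x$.

Let $\Omega$ be the ultrapower of a split extension of $\R$. It is an extension of $\R$ by \ref{Fflat}. Start from the localisation of $\ZZ$ at the preimage of $\fm_\Omega$, and apply Lemmas \ref{algebraic} and \ref{transcendental} alternately along an enumeration of $\R$, localising at the preimage of $\fm_\Omega$ after each step. The union is a valuation domain $\V$ with a local homomorphism $\varphi\colon\V\to\Omega$ whose image contains $\R$. A local inclusion of valuation rings reflects divisibility, so $\varphi(\V)$ is an extension of $\R$ by \ref{Fflat}.

As $r,s\ne0$, both $\tilde r$ and $\tilde s$ divide every element of $\Ker\varphi$. If $\tilde rz\in\Ker\varphi$, then $\varphi(z)\in s\varphi(\V)$, so $z\in\gen{\tilde s}+\Ker\varphi=\gen{\tilde s}$. Thus $\Ker\varphi=\gen{\tilde r\tilde s}$.
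\end{proof}

\section{Degrees of syzygies over an arithmetical ring}\label{s3}

For Prüfer domains, the existence of the following bound is due to Aschenbrenner \cite[Theorem~A]{Asch}. We need it to be computable, and therefore give a proof. It uses the comparison of Hilbert series of Ducos, Valibouze, and Yengui \cite{DVY}.

\begin{proposition}\label{bound}
There is a computable function $\beta=\beta(n,m,p,d)$ such that, for every coherent arithmetical ring $\R$, the kernel of every $m\times p$ matrix $C$ of degree $\le d$ over $\bS$ is generated by finitely many vectors of degree $\le\beta$. In particular $\bS$ is coherent.
\end{proposition}

\begin{proof}
First let $\R=\V$ be a valuation domain with fraction field $\K$ and residue field $\kappa$. After adding a variable, we may assume that the entries are homogeneous of degree $d$. In each degree, $N=\Ker C$ is a direct summand of a finite free $\V$-module. So $N\otimes\kappa$ is a graded submodule of a free module, with the same Hilbert series as $N\otimes\K$. By Nakayama's lemma it suffices to bound the degrees of the generators of an initial module of $N\otimes\kappa$.

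The image of $C$ over $\K$ is the part linear in $Y_1,\dots,Y_m$ of the ideal generated by the $\sum_iC_{ij}Y_i$. This ideal has a Gröbner basis of degree bounded explicitly in terms of $n,m,d$ \cite{Dube}. Hence the Hilbert series of $N\otimes\K$ belongs to a finite computable list. For each series $H$ in the list, find the monomial submodules with series $H$ as follows. Start from $0$, and look at the first degree where the current series differs from $H$. Stop if there is none or if the current coefficient is too large; otherwise branch over the ways to add one monomial of that degree. The tree is finite by the lemmas of Dickson and König. This gives a computable bound.

If $\R=\V/\gen\omega$, lift $C$ to $\tilde C$ and apply this bound to the matrix $(\tilde C\mid\omega\mathrm{I}_m)$; let $\beta$ be the resulting number. In general, the kernel vectors of degree $\le\beta$ form a finitely generated $\R$-module $Z$, whose formation commutes with flat base change. So we may assume $\R$ countable. Then $\Ker C/\bS Z$ vanishes at each prime $\fp$ of $\R$, by Theorem~\ref{lift} applied to $\R_\fp$ and faithful flatness.
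\end{proof}

\section{The syzygy theorem for an arithmetical ring}\label{s4}

\begin{context}\label{ctx}
The ring $\R$ is countable, coherent, and arithmetical, $M$ is a finitely presented $\bS$-module, and $\ell\ge\ell(\R)$. By Proposition~\ref{bound}, $M$ has a resolution by finite free modules $F_i$; we let $G$ be its $\ell$th syzygy module and fix a surjection $\pi\colon\bS^k\to G$. We write $\R=\bP/J$, where $\bP$ is a polynomial ring over $\ZZ$ in countably many variables.
\end{context}

\begin{lemma}\label{locus}
There are finitely generated ideals $I\subseteq I'$ of $\R$, each the annihilator of the other, such that $G$ is free at every prime of $\bS$ not containing $I'$.
\end{lemma}

\begin{proof}
Suppose that $G_\fq$ is not free, and let $\fp=\fq\cap\R$. If $\R_\fp$ were a domain, it would be a field in case $\ell(\R)=n$, and \ref{Fdim} would make $G_\fq$ free in both cases. So $\R_\fp$ is not reduced: there is $x\in\R$ with $x^2=0$ and $\Ann(x)\subseteq\fp$. The nonfree locus of $G$ is closed, hence compact for the constructible topology, in which the sets $\{\,\fq\supseteq\Ann(x)\,\}$ are open. So finitely many $x$ suffice. They generate an ideal $I_0$ with $I_0^2=0$, as one sees locally. Take $I'=\Ann(I_0)$ and $I=\Ann(I')$.
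\end{proof}

\subsection{A substitute for the equation of a hypersurface}

\begin{definition}
Let $\fp$ be a prime of $\R$, with preimage $\fn$ in $\bP$. An element $w\in J$ is \emph{good at $\fp$} if $w\equiv\tilde r\tilde s$ modulo $\fn J_\fn$ for some $\tilde r,\tilde s\in\fn\bP_\fn$ whose images $r,s$ form an exact pair in $\R_\fp$.
\end{definition}

\begin{lemma}\label{quadratic}
Let $w$ be good at $\fp$, let $\cO$ be the localisation of $\bP[\uX]$ at a prime over $\fn$, and let $\fN=\fm_\cO$. Then $J\cO\cap\fN^2\subseteq w\cO+\fN J$.
\end{lemma}

\begin{proof}
Replace $\bP$ by $\bP_\fn$. First let $f=\sum f_ig_i\in J$ with $f_i,g_i\in\fn$. One of the $g_i$, say $g$, divides the others modulo $J$. So $f\equiv gh$ modulo $\fn J$, with $h\in\fn$ and $gh\in J$. In $\R_\fp$, either $r\mid g$, or $g\mid r$, in which case $hr=0$ and $s\mid h$. By symmetry assume that $g\equiv\tilde rg'$ modulo $J$. Then $g'h\equiv\tilde sh'$ modulo $J$ for some $h'$, and $f\equiv\tilde rg'h\equiv wh'$ modulo $\fn J$. Thus $w$ spans the kernel of $J/\fn J\to\fn/\fn^2$. As $\cO$ is flat over $\bP$, extending scalars to $\cO/\fN$ shows that $w$ spans the kernel of $J\cO/\fN J\to\fn\cO/\fn\fN$.

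It remains to see that $\fn\cO\cap\fN^2\subseteq\fn\fN$. Let $\mathfrak y$ be generated by lifts of a regular system of parameters of the regular local ring $\cO/\fn\cO$. Then $\fN^2\subseteq\fn\fN+\mathfrak y$, and $\mathfrak y\cap\fn\cO=\fn\mathfrak y$ because these lifts form a regular sequence modulo $\fn$.
\end{proof}

Let $\D$ be a flat $\R$-algebra and $\lambda\colon J\to\D$ a $\bP$-linear map. Write $G_\D=G\otimes_\R\D$, and let $K$ be the kernel of the map $\bP[\uX]^k\to G$ induced by $\pi$. We define $E_\lambda$ as the quotient of $(K\otimes_\bP\D)\oplus G_\D$ by the relations
\begin{equation}\label{rel}
[jv]=\lambda(j)\,\pi(v)\qquad(j\in J,\ v\in\bP[\uX]^k),
\end{equation}
where $[u]=u\otimes1$. Tensoring the exact sequence $0\to J\otimes_\bP G\to K/JK\to\Ker\pi\to0$ with $\D$ and pushing it out along $\lambda$, we get an exact sequence of $\D[\uX]$-modules
\begin{equation}\label{ext}
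0\longrightarrow G_\D\longrightarrow E_\lambda\longrightarrow(\Ker\pi)_\D\longrightarrow0.
\end{equation}

Extend $\pi$ to a resolution $(L_i,\partial_i)$ of $G$ by finite free modules, and lift each $\partial_i$ to a matrix $\tilde\partial_i$ over $\bP[\uX]$. Following Eisenbud \cite{Eis}, put $t_i=\lambda(\tilde\partial_{i-1}\tilde\partial_i)$, with $\lambda$ applied to each coefficient. Associativity gives $\partial_{i-2}t_i=t_{i-1}\partial_i$. The map $(L_1)_\D\to E_\lambda$ that sends a basis vector $e$ to $[\tilde\partial_1e]$ lifts $\partial_1$, and its composite with $\partial_2$ is $\pi t_2$. So \eqref{ext} is the extension defined by the chain map $t$, and
\begin{equation}\label{Phi}
E_\lambda\simeq\Coker\Phi(t_2),\qquad\Phi(t_2)=\begin{pmatrix}\partial_2&0\\-t_2&\partial_1\end{pmatrix}.
\end{equation}

\begin{lemma}\label{model}
Let $w$ be good at $\fp$, and let $\D=\V/\gen\omega$ be the extension of $\R_\fp$ given by Theorem~\ref{lift}. There is a $\bP$-linear map $\lambda_0\colon J\to\D$ such that $\lambda_0(w)$ is a unit and $E_{\lambda_0}$ is projective of rank $k$.
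\end{lemma}

\begin{proof}
Lift $\bP\to\D$ to $\rho\colon\bP\to\V$; it extends to a local homomorphism on $\bP_\fn$. Let $\lambda_0(j)$ be the class of $\rho(j)/\omega$. By Theorem~\ref{lift}, $\lambda_0(w)$ is a unit.

Over $\V[\uX]$, the module $M_\D$ has flat dimension $\le n+1$ and $\D[\uX]$ has flat dimension $1$. As $\ell\ge n$, the module $G_\D$ has flat dimension $\le1$. So $K'=\Ker(\V[\uX]^k\to G_\D)$ is flat. It is finitely presented by coherence and contains $\omega\V[\uX]^k$, hence is projective of rank $k$. The map $E_{\lambda_0}\to K'/\omega K'$ given by $[u]\mapsto\rho(u)$ and $\pi(v)\mapsto\omega\rho(v)$ respects \eqref{rel}. It is a morphism of extensions of $(\Ker\pi)_\D$ by $G_\D\simeq\omega\V[\uX]^k/\omega K'$, hence an isomorphism.
\end{proof}

\begin{proposition}\label{key}
In Context~\ref{ctx}, let $\fa$ be a finitely generated ideal of $\R$ such that $G$ is free at every prime not containing $\fa$. Let $w\in J$ be good at every prime containing $\fa$.
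\begin{enumerate}
\item There is a $\bP$-linear map $\lambda\colon J\to\R^*$ with $\lambda(w)\in1+\fa\R^*$.
\item For such a map, $E_\lambda$ is projective of rank $k$ over $\R^*[\uX]$.
\item There is an exact sequence $0\to G\to E\to\bS^k\to G\to0$ with $E$ finitely generated projective. If $E_\lambda$ is free, one can take $E=\bS^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Write $\bP$ as an increasing union of finitely generated subrings $\bP_N$ containing $w$, and put $J_N=J\cap\bP_N$. The values at $w$ of the maps in $\Hom_{\bP_N}(J_N,\R)$ form an ideal $\mathfrak b_N$ of $\R$. As $J_N$ is finitely presented, $\Hom_{\bP_N}(J_N,\R)\otimes_\R\D=\Hom_{\bP_N}(J_N,\D)$ for $\D$ flat over $\R$. So by Lemma~\ref{model} no prime contains $\fa+\mathfrak b_N$. Choose $\lambda_N\colon J_N\to\R$ with $\lambda_N(w)\in1+\fa$, and let $\lambda(j)$ be the class of $(\lambda_N(j))_N$.

2. Consider a prime of $\R^*[\uX]$, with residue field $\kappa$, lying over $\fq\subset\bS$ and $\fp\subset\R$. If $\fa\not\subseteq\fp$, then $E_\lambda$ is free of rank $k$ at this prime by \eqref{ext}. Let $\fa\subseteq\fp$. As $E_\lambda$ is finitely presented, it suffices to show that $\Tor_1(E_\lambda,\kappa)=0$ and $\dim(E_\lambda\otimes\kappa)=k$. With $H_i=H_i(L\otimes_\bS\kappa)$, the sequence \eqref{ext} gives an exact sequence
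\begin{equation}\label{long}
H_3\xrightarrow{\pm t_3}H_1\to\Tor_1(E_\lambda,\kappa)\to H_2\xrightarrow{\pm t_2}H_0\to E_\lambda\otimes\kappa\to(\Ker\pi)\otimes_\bS\kappa\to0.
\end{equation}
Take $\D$ and $\lambda_0$ as in Lemma~\ref{model}. After enlarging $\kappa$, the map $\bS\to\kappa$ also factors through $\D[\uX]$, so we have the same sequence for $\lambda_0$, with the same spaces $H_i$. We compare the two.

Let $\cO$ be the localisation of $\bP[\uX]$ at the preimage of $\fq$, with maximal ideal $\fN$ and residue field $\kappa_0$. Each of $\lambda,\lambda_0$ induces an $\cO$-linear map $\mu\colon J\cO=J\otimes_\bP\cO\to\kappa$, with $\mu(w)\ne0$. Let $z$ be a cycle in $L_{i+2}\otimes\kappa_0$, and $f$ a linear form on $L_i\otimes\kappa_0$ that kills the boundaries. Lift them to $\tilde z,\tilde f$ over $\cO$. Then
\[
f\,t_{i+2}\,z=\mu\bigl((\tilde f\tilde\partial_{i+1})(\tilde\partial_{i+2}\tilde z)\bigr).
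\]
Both factors have their entries in $\fN$, so their product lies in $J\cO\cap\fN^2$. By Lemma~\ref{quadratic}, $f\,t_{i+2}\,z=\gamma\,\mu(w)$ with $\gamma\in\kappa_0$ independent of $\mu$. Thus the maps $H_{i+2}\to H_i$ for $\lambda$ and for $\lambda_0$ differ by a nonzero scalar. By \eqref{long}, the dimensions of $\Tor_1$ and $\Tor_0$ are the same for $E_\lambda$ as for $E_{\lambda_0}$, namely $0$ and $k$.

3. By \eqref{Phi} and 2, there are matrices $t_2,t_3,\Psi$ over $\R^*[\uX]$ with $t_2\partial_3=\partial_1t_3$ and $\Phi(t_2)\Psi\Phi(t_2)=\Phi(t_2)$. These are finitely many polynomial equations over $\R$ in their coefficients, so by \ref{Fultra} there are such matrices over $\bS$. The first equation makes $E=\Coker\Phi(t_2)$ an extension of $\Ker\pi$ by $G$, and the second makes it projective. Freeness of rank $k$ descends in the same way, being expressed by matrix equations $\alpha\Phi=0$, $\alpha\sigma=\mathrm I_k$, $\mathrm I-\sigma\alpha=\Phi\eta$.
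\end{proof}

\subsection{The criterion for periodicity}

\begin{theorem}[Syzygy theorem for a coherent arithmetical ring]\label{arith}
For a coherent arithmetical ring $\R$ and any $n\ge0$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If two finitely generated ideals $I,I'$ of $\R$ are each the annihilator of the other, then $I\otimes_\R I'$ is cyclic.
\item Every finitely presented $\bS$-module has a resolution by finitely generated projective modules that is periodic from step $\ell(\R)$.
\item Every finitely presented $\bS$-module has a projective resolution that is periodic from some step.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Cyclicity of a finitely presented module is the solvability of a system of polynomial equations. So (a) passes to the subring of Remark~\ref{countable}, and we may work in Context~\ref{ctx} with $\ell=\ell(\R)$. Take $I\subseteq I'$ as in Lemma~\ref{locus} and a generator $\sum r_i\otimes s_i$ of $I\otimes I'$. Lift the $r_i,s_i$ to $\bP$ and put $w=\sum\tilde r_i\tilde s_i\in J$. At a prime $\fp\supseteq I'$, generators $r,s$ of $I_\fp,I'_\fp$ form an exact pair in $\fp\R_\fp$. Write $r_i=\alpha_ir$ and $s_i=\beta_is$. Then $\sum\alpha_i\beta_i$ is a unit and $w\equiv(\sum\tilde\alpha_i\tilde\beta_i)\tilde r\tilde s$ modulo $\fn J_\fn$, so $w$ is good at $\fp$. Apply Proposition~\ref{key} with $\fa=I'$, and splice copies of the resulting sequence onto $F_{\ell-1}\to\cdots\to F_0$.

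(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). The modules $I$, $I'$, and $\Lambda=I\otimes I'$ are invertible over $\R/I'$, $\R/I$, and $\R/(I+I')$ respectively. Put $T_i=\Tor_i^\R(\R/I,\R/I')$. Then $T_2=\Lambda$ because $II'=0$, and $T_{i+2}\simeq\Tor_i^\R(I,I')\simeq T_i\otimes\Lambda$ for $i\ge1$. So $T_{2j}\simeq\Lambda^{\otimes j}$. But $T_i=\Tor_i^\bS(\bS/I\bS,\R/I')$, where $\uX$ acts by zero on $\R/I'$. Hence (c) gives $\Lambda^{\otimes(j+1)}\simeq\Lambda^{\otimes j}$ for large $j$, and $\Lambda$ is cyclic.
\end{proof}

\begin{example}\label{notarith}
Condition (a) can fail. Schülting \cite{Sch} found a Prüfer domain $\D$ with a finitely generated ideal $\mathfrak c$ that cannot be generated by two elements. Then $\mathfrak c/\mathfrak c^2$ is not cyclic: if $x$ generated it, $\mathfrak c/\gen x$ would be idempotent, hence principal. So the invertible $\D/\mathfrak c$-module $(\mathfrak c/\mathfrak c^2)^{\otimes e}$ is not cyclic for $e=2$ or for $e=3$. It equals $I\otimes I'$ for the ideals $I=\mathfrak c/\mathfrak c^e$ and $I'=\mathfrak c^{e-1}/\mathfrak c^e$ of the coherent arithmetical ring $\D/\mathfrak c^e$.
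\end{example}

\section{The syzygy theorem for a Bézout ring}\label{s5}

A coherent Bézout ring satisfies condition (a) of Theorem~\ref{arith}. To obtain free modules, we choose an element $w$ that suits several exact pairs at once.

\begin{lemma}\label{common}
Let $I_0,\dots,I_k$ be principal ideals of a coherent Bézout ring $\R$. There are $z_1,\dots,z_N\in\R$ and subsets $\Sigma_i\subseteq\{1,\dots,N\}$ such that $\prod_{j\in\Sigma_i}z_j$ generates $I_i$ and $\prod_{j\notin\Sigma_i}z_j$ generates $\Ann(I_i)$ for each $i$.
\end{lemma}

\begin{proof}
Let $C''\subseteq C'\subseteq C$ be principal ideals and $(C':C)=\gen z$, so that $C'=zC$. If $uC\subseteq C''$, then $u=zv$ with $vC'\subseteq C''$. Hence
\begin{equation}\label{colon}
(C'':C)=(C'':C')\,(C':C).
\end{equation}
The ideals of $\R$ form a distributive lattice, so $0,\R,I_0,\dots,I_k$ generate a finite sublattice, which consists of principal ideals. By the Jordan--Hölder theorem, its maximal chains have the same successive quotients up to order and isomorphism, say $\R/\gen{z_1},\dots,\R/\gen{z_N}$. Take a maximal chain through $I_i$ and apply \eqref{colon} to $I_i=(I_i:\R)$ and to $\Ann(I_i)=(0:I_i)$.
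\end{proof}

\begin{theorem}[Syzygy theorem for a coherent Bézout ring]\label{main}
Let $\R$ be a coherent Bézout ring. Let $\ell=n$ if every regular element of $\R$ is invertible, and $\ell=n+1$ otherwise. Every finitely presented $\R[X_1,\dots,X_n]$-module $M$ has a resolution by finite free modules
\begin{equation}\label{res}
\cdots\xrightarrow{A}F\xrightarrow{B}F\xrightarrow{A}F\xrightarrow{\varphi_\ell}F_{\ell-1}\longrightarrow\cdots\xrightarrow{\varphi_1}F_0\longrightarrow M\longrightarrow0,
\end{equation}
where $F_i=F$ for $i\ge\ell$ and the square matrices $A,B$ alternate. For each $\R$, if $\ell\ge1$, some finitely presented module has no projective resolution periodic from step $\ell-1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{ell} and Remark~\ref{countable} we may work in Context~\ref{ctx}. Let a bar denote reduction modulo $\uX$. The Koszul complex shows that $\Tor_i^\bS(M,\R)=0$ for $i>n$.

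We first choose $\pi$ so that the images $g_1,\dots,g_k\in\bar G$ of the basis vectors satisfy
\[
\gen{g_1,\dots,g_i}/\gen{g_1,\dots,g_{i-1}}\simeq\R/I_i,\qquad I_i=\Ann(\Ann(I_i)),
\]
the ideals $I_i$ being principal by coherence. If $\ell=n$, any $\pi$ will do. If $\ell>n$, then $\bar G$ embeds in $\bar F_{\ell-1}$ because $\Tor_\ell^\bS(M,\R)=0$. The coordinate flag of $\bar F_{\ell-1}$ induces a filtration of $\bar G$ whose quotients are principal ideals $\gen x\simeq\R/\Ann(x)$. Lift their generators to $G$, and complete them to a generating system by elements of $\gen{\uX}G$, for which $I_i=\R$.

Let $I_0$ be the ideal $I$ of Lemma~\ref{locus}. Apply Lemma~\ref{common}, lift the $z_j$ to $\bP$, and let $w$ be the product of the lifts. For each $i$ we have $w=\tilde r_i\tilde s_i$, where the images $r_i,s_i$ form an exact pair and $\gen{r_i}=I_i$. So Proposition~\ref{key} applies to $w$ and $\fa=\prod_{i=0}^k\gen{r_i,s_i}$. It remains to prove that the projective module $E_\lambda$ of rank $k$ is free; splicing copies of $0\to G\to\bS^k\to\bS^k\to G\to0$ then gives \eqref{res}. By \ref{Fproj} for the Bézout ring $\R^*$, it suffices to generate $\bar E_\lambda$ by $k$ elements.

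The first Koszul homology of $\uX$ on $G$ is $\Tor_{\ell+1}^\bS(M,\R)=0$. Hence $\bar K$ is the kernel of the map $\bP^k\to\bar G$, $e_i\mapsto g_i$. Let $K_i=\bar K\cap(\bP e_1+\dots+\bP e_i)$, and choose $u_i\in K_i$ with $i$th coordinate $\tilde r_i$. Then
\[
K_i=K_{i-1}+\bP u_i+Je_i,\qquad\tilde s_iu_i-we_i\in K_{i-1}.
\]
Let $E_i\subseteq\bar E_\lambda$ be generated by the images of $g_1,\dots,g_i$ and $[K_i]$, so that $E_0=0$ and $E_k=\bar E_\lambda$. By \eqref{rel}, $E_i/E_{i-1}$ is generated by $g_i$ and $[u_i]$, which satisfy $r_ig_i=0$ and $s_i[u_i]=\lambda(w)g_i$ there. Writing $\lambda(w)=1+\alpha r_i+\beta s_i$, we get $g_i=s_i([u_i]-\beta g_i)$. So $E_i/E_{i-1}$ is generated by the single element $[u_i]-\beta g_i$, as required.

For optimality, take $M=\bS/\gen{\uX}$ if $\ell=n$, and $M=\bS/\gen{r,\uX}$ with $r$ a regular nonunit otherwise. The Koszul complex gives $\Tor_\ell(M,M)\ne0=\Tor_{\ell+2}(M,M)$, which excludes periodicity from step $\ell-1$.
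\end{proof}

\begin{remark}
A zero-dimensional ring has $\ell=n$. Coherence is necessary for the existence of resolutions by finite free modules, and Example~\ref{notarith} shows that ``Bézout'' cannot be weakened to ``arithmetical''.
\end{remark}

\subsection{The universal formulas}

A \emph{Bézout structure} on a ring consists of a unary operation $\ann$ and binary operations $c_1,c_2,q_1,q_2,q$ such that, with $g=c_1(a,b)a+c_2(a,b)b$,
\[
a=q_1(a,b)\,g,\qquad b=q_2(a,b)\,g,\qquad a\ann(a)=0,\qquad ab=0\implies b=q(a,b)\ann(a).
\]
A ring has such a structure iff it is coherent and Bézout. A term built from these operations and the ring operations is \emph{admissible} if, for each subterm $q(\sigma,\tau)$, the identity $\sigma\tau=0$ holds in all Bézout structures. Evaluating an admissible term requires no test, and calls $q$ only on pairs with product zero.

\begin{theorem}[Universal form of the syzygy theorem]\label{universal}
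From $n,m,p,d$ one can compute matrices $\varphi_1,\dots,\varphi_{n+1},A,B$ with the following properties. Their entries are polynomials in $\uX$ whose coefficients are admissible terms in the coefficients of a generic $m\times p$ matrix of degree $\le d$. For every ring $\R$ with a Bézout structure and every $m\times p$ matrix $C$ of degree $\le d$ over $\bS$, they evaluate to a resolution \eqref{res} of $\Coker C$ with $\ell=n+1$. In particular, all ranks and degrees are bounded independently of $\R$.
\end{theorem}

\begin{proof}
Let $\R_0$ be the ring of admissible terms, two terms being identified if they agree in all Bézout structures. It is a Bézout ring, and $\Ann(\sigma)=\gen{\ann(\sigma)}$ in it, because $q(\sigma,\tau)$ is admissible when $\sigma\tau=0$. The construction in the proof of Theorem~\ref{main} works for any $\ell\ge\ell(\R_0)$. Apply it to the cokernel of the generic matrix, with $\ell=n+1$ and $F_0=\R_0[\uX]^m$. Each evaluation $\R_0\to\R$ preserves $\ann$, hence is flat by \ref{Fflat} and preserves exactness. This proves existence.

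Now consider any candidate list of matrices of terms, and an integer $\beta'$. Let $\beta$ be a bound given by Proposition~\ref{bound} for all these matrices. The following conditions amount to the validity of one first-order sentence in all Bézout structures:
\begin{itemize}
\item the terms are admissible and the products of consecutive matrices vanish;
\item $\varphi_1$ and $C$ factor through each other by matrices of degree $\le\beta'$;
\item each vector of degree $\le\beta$ in the kernel of one of the matrices is the image, under the preceding map in \eqref{res}, of a vector of degree $\le\beta'$.
\end{itemize}
They imply that the candidate is correct. They hold for the list found above and $\beta'$ large, since the kernel vectors of degree $\le\beta$ form a finitely generated $\R_0$-module that commutes with flat base change. By Gödel's completeness theorem, a search through candidates, integers $\beta'$, and formal proofs terminates.
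\end{proof}

For the first syzygies over a Bézout domain, a parametrisation by terms with case distinctions was given by Aschenbrenner \cite[Theorem~D and the remark after it]{Asch}. The next corollary removes both the hypothesis on $\LT(U)$ and the divisibility test from the algorithm of \cite[Theorem~6.2]{GLNY}.

\begin{corollary}[Syzygy theorem for a Bézout domain with a zero test]
There is an algorithm which, given the ring operations, the operations $c_1,c_2,q_1,q_2$, and a zero test for a Bézout domain $\R$, computes a finite free resolution of length $\le n+1$ of any finitely presented $\bS$-module.
\end{corollary}

\begin{proof}
Repeat the preceding proof with reduced rings only. Then $\R_0$ is reduced, so its localisations are valuation domains. By \ref{Fdim} and \ref{Fproj}, $G$ is projective and extended from $\bar G$. The quotients in the filtration of $\bar G$ are principal ideals of $\R_0$, hence projective. So $G\simeq\bigoplus_i\R_0[\uX]/\gen{\epsilon_i}$ with idempotents $\epsilon_i\in\R_0$, and we may restrict the search to $A=\operatorname{diag}(\epsilon_i)$ and $B=\mathrm I-A$. In a domain, the zero test provides $\ann$ and $q$, and decides whether $\epsilon_i$ is $0$ or $1$. Deleting the columns of $\varphi_{n+1}$ with $\epsilon_i=1$ makes this map injective without changing its image.
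\end{proof}

\begin{example}
Let $b$ be a nonzero nonunit of a valuation domain $\V$, let $\R=\V/\gen{b^2}$, and let $f\in\bS=\R[X]$ have a unit coefficient. Here $\ell=n=1$. Put $U=\gen{b,f}$. As $f$ is regular modulo $b$, the module $M=\bS/U$ has the resolution
\[
\cdots\xrightarrow{A}\bS^2\xrightarrow{A}\bS^2\xrightarrow{(b\ \ f)}\bS\longrightarrow M\longrightarrow0,\qquad A=\begin{pmatrix}b&f\\0&-b\end{pmatrix}.
\]
If $f=1+aX$, where $a$ is a nonunit all of whose powers divide $b$, then $U\cap\R=\bigcup_j\gen{b/a^j}$. So $\LT(U)$ is not finitely generated, and no finite Gröbner basis exists.

If $\R=\ZZ/4\ZZ$, $b=2$, and $f=X$, then no free resolution of $M$ has constant matrices from some step on. Indeed, a syzygy module would then be a sum of copies of $\bS$ and $\bS/\gen2$. The latter cannot occur because $M[1/X]=0$. So $M$ would have finite projective dimension, whereas the resolution above shows that $\Tor_i(M,M)\ne0$ for all $i$. The indeterminates can therefore not be eliminated from $A$ and $B$ in Theorem~\ref{main}, although they can be eliminated from the leading terms \cite{GLNY}.
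\end{example}

\end{document}
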